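\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\begin{document}
\title{An elementary proof of the four-vertex bound\\ for the 2/3 conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kr\'al', Liu, Sereni, Whalen and Yilma proved that, whenever the edges of $K_n$
are colored with three colors, some set of at most four vertices has at least
$2n/3$ neighbors in a single color. Their proof and the later proof by Baber and
Talbot for three vertices both rest on flag algebra certificates found by
computer. We prove the four-vertex theorem by hand, for every $n\ge2$, using only
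greedy choices and double counting.
\end{abstract}

\section{Introduction}
Erd\H{o}s and Hajnal~\cite{ErHa89} asked how much of an edge-colored complete
graph can be reached from a few vertices along edges of one color. Let $c$ be a
color, and call two vertices \emph{$c$-neighbors} if the edge joining them has
color $c$. A set $S$ of vertices \emph{$c$-dominates} a set $X$ if each vertex of
$X\setminus S$ has a $c$-neighbor in $S$. It \emph{strongly $c$-dominates} $X$ if
each vertex of $X$ has one. For two colors, the question was settled by
Erd\H{o}s, Faudree, Gy\'arf\'as and Schelp~\cite{EFG+89}.

\begin{theorem}\label{thm:two}
Let $t\ge1$. If the edges of $K_n$ are colored with two colors, then for one of
the colors $c$, some set of at most $t$ vertices $c$-dominates at least
$(1-2^{-t})n$ vertices.
\end{theorem}

Three colors behave differently, as an example of Kierstead
shows~\cite{EFG+89}. Split the vertices into three equal parts, indexed modulo
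$3$, and use color $i$ inside the $i$-th part and between that part and the next.
Each color avoids a whole part, so no set strongly dominates more than $2n/3$
vertices in one color. Erd\H{o}s, Faudree, Gould, Gy\'arf\'as, Rousseau and
Schelp~\cite{EFG+90} showed that $22$ vertices always suffice to dominate $2n/3$
vertices in some color, and they conjectured that three suffice. Kr\'al', Liu,
Sereni, Whalen and Yilma~\cite{KLS+13} obtained the following bound.

\begin{theorem}\label{thm:main}
Let $n\ge2$. If the edges of $K_n$ are colored with three colors, then for one of
the colors $c$, some set of at most four vertices strongly $c$-dominates at least
$2n/3$ vertices.
\end{theorem}

The proof in~\cite{KLS+13} passes to the limit of random blow-ups of a
counterexample and applies Razborov's flag algebras~\cite{Raz07}. It combines
fourteen inequalities among the densities of the $142$ colorings of $K_5$, with
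coefficients found by computer. Baber and Talbot~\cite{BaTa14} then extended the
method to prove the conjecture itself. Their certificate involves $4300$
colorings of $K_6$ and is checked by a program. To our knowledge, these are the
only previous proofs of Theorem~\ref{thm:main}.

We give a short proof of Theorem~\ref{thm:main} that needs neither a computer nor
any earlier result. We select three vertices, assign a pair of them to each
color, and count the vertices that these pairs fail to dominate. The total
exceeds $n$ by at most, essentially, the sum of three minimum degrees. On the
other hand, the larger these minimum degrees are, the more is gained by greedily
adding two vertices to each pair, and this gain makes up for the excess.

Section~\ref{sec:greedy} treats the greedy step, and Section~\ref{sec:main}
contains the count.

\section{Greedy Domination}\label{sec:greedy}
Fix a coloring of the edges of $K_n$ with the colors $1$, $2$ and $3$, where
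$n\ge2$, and let $V$ be the vertex set. We write $N_c(u)$ for the set of
$c$-neighbors of a vertex $u$; note that $u\notin N_c(u)$. For $X,S\subseteq V$,
set
\[
d_c(u,X)\coloneqq\abs{N_c(u)\cap X}
\qquad\text{and}\qquad
M_c(S)\coloneqq V\setminus\bigcup_{s\in S}N_c(s).
\]
Thus $M_c(S)$ consists of the vertices that $S$ does not strongly $c$-dominate,
and it may contain vertices of $S$.

Call the coloring a \emph{counterexample} if it violates Theorem~\ref{thm:main},
that is, if $\abs{M_c(S)}>n/3$ for every color $c$ and every set $S$ of at most
four vertices. As in~\cite{KLS+13}, we use integrality to rewrite this as
\begin{equation}\label{eq:missed}
\abs{M_c(S)}\ge m\coloneqq\frac{n+1}{3}\qquad\text{whenever }\abs{S}\le4.
\end{equation}

Our only tool is the following lemma. It consists of two steps of the classical
greedy construction of dominating sets, with the usual double count
(see~\cite[Chapter~1]{AlSp}), and it is in the spirit of the constructive proof of
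Theorem~\ref{thm:two} in~\cite{EFG+89}.

\begin{lemma}\label{lm:greedy}
In a counterexample, let $c$ be a color and $S$ a set of at most two vertices.
There is an integer $g\ge0$ such that
\begin{itemize}
\item[(i)] $\abs{M_c(S)}\ge m+2g$, and
\item[(ii)] for every $X\subseteq V$, some vertex $u\in M_c(S)$ satisfies
$d_c(u,X)\le g\abs{X}/m$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $z\in V$ with the most $c$-neighbors in $M_c(S)$, and let
$U\coloneqq M_c(S\cup\{z\})$. Next, choose $z'\in V$ with the most $c$-neighbors
in $U$, and let $g\coloneqq d_c(z',U)$. Since $U\subseteq M_c(S)$, the choice of
$z$ gives $d_c(z,M_c(S))\ge g$. Hence, by~\eqref{eq:missed},
\[
\abs{M_c(S)}\ge\abs{U}+g=\abs{M_c(S\cup\{z,z'\})}+2g\ge m+2g.
\]
Moreover, the choice of $z'$ implies that every $X\subseteq V$ satisfies
\[
\sum_{u\in U}d_c(u,X)=\sum_{w\in X}d_c(w,U)\le g\abs{X}.
\]
As $\abs{U}\ge m$, some term of the first sum is at most $g\abs{X}/m$.
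\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
Throughout this section, we assume that the coloring is a counterexample. We
choose vertices $v$, $x$ and $y$, define a number $T$ from them, and prove two
incompatible bounds on $T$.

Let $\delta$ be the minimum of $\abs{N_c(u)}$ over all vertices $u$ and all three
colors $c$, and let $v$ be a vertex at which it is attained. Rename the colors so
that
\[
\abs{N_1(v)}\ge\abs{N_2(v)}\ge\abs{N_3(v)}=\delta,
\]
and partition $V$ into
\[
A\coloneqq\{v\}\cup N_1(v)\qquad\text{and}\qquad B\coloneqq N_2(v)\cup N_3(v).
\]
We have $\abs{N_1(v)}\ge(n-1)/3>0$, and so $\abs{B}\le2(n-1)/3$. The vertex $v$
together with any of its $1$-neighbors strongly $1$-dominates $A$, and so
$\abs{A}<2n/3$. This yields the following.

\begin{observation}\label{obs:sizes}
The sets $N_1(v)$ and $B$ are nonempty, and $\abs{A},\abs{B}\le2m$.
\end{observation}

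Now choose
\begin{align*}
x&\in B &&\text{minimizing}\quad\alpha\coloneqq d_1(x,A),\\
y&\in V\setminus N_2(v) &&\text{minimizing}\quad\beta\coloneqq d_2(y,B).
\end{align*}
If $\delta=0$, we take $y$ in $N_1(v)$. This is possible because in that case the
only candidate outside $N_1(v)$ is $v$, for which $d_2(v,B)=\abs{B}$ is as large
as it can be. Our choices ensure that
\begin{equation}\label{eq:min}
d_1(u,A)\ge\alpha\ \text{ for all }u\notin N_1(v),
\qquad
d_2(u,B)\ge\beta\ \text{ for all }u\notin N_2(v).
\end{equation}
Only the first inequality for $u=v$ needs a justification: the edge $xv$ does not
have color $1$, so $\alpha\le\abs{A}-1=d_1(v,A)$.

Finally, set
\[
Y_1\coloneqq M_1(\{v,y\}),\qquad
Y_2\coloneqq M_2(\{v,x\}),\qquad
Y_3\coloneqq M_3(\{x,y\}),
\]
where $y$ is allowed to coincide with $v$ or $x$, and let
\[
T\coloneqq\abs{Y_1}+\abs{Y_2}+\abs{Y_3}-\alpha-\beta.
\]
The upper bound on $T$ comes from counting in $A$ and in $B$ separately.

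\begin{lemma}\label{lm:upper}
We have $T\le n+\delta+2$. If $\delta=0$, then $T\le n$.
\end{lemma}

\begin{proof}
A vertex of $Y_2\cap Y_3$ is neither a $2$-neighbor nor a $3$-neighbor of $x$, so
it lies in $N_1(x)\cup\{x\}$. Likewise, $Y_1\cap Y_3\subseteq N_2(y)\cup\{y\}$.
Since $x\notin A$, it follows that
\begin{align*}
\abs{Y_2\cap A}+\abs{Y_3\cap A}&\le\abs{A}+\alpha,\\
\abs{Y_1\cap B}+\abs{Y_3\cap B}&\le\abs{B}+\beta+\abs{\{y\}\cap B}.
\end{align*}
Furthermore, $Y_2\cap B\subseteq N_3(v)$, so $\abs{Y_2\cap B}\le\delta$. Summing,
we obtain
\[
T\le n+\delta+\abs{\{y\}\cap B}+\abs{Y_1\cap A}.
\]
As $Y_1\cap A\subseteq\{v\}$, each of the last two terms is at most $1$. If
$\delta=0$, then $y\in N_1(v)$, so $y\notin B$ and $v\notin Y_1$, and both terms
vanish.
\end{proof}

The lower bound comes from the greedy step.

\begin{lemma}\label{lm:lower}
We have $T>n$. If $\delta>0$, then $T>n+\delta+2$.
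\end{lemma}

\begin{proof}
For each color $c$, let $g_c$ be the integer given by Lemma~\ref{lm:greedy} for
the set $Y_c$, and let $g\coloneqq\min\{g_1,g_2,g_3\}$. The set $Y_1$ is disjoint
from $N_1(v)$, and $Y_2$ is disjoint from $N_2(v)$. We apply
Lemma~\ref{lm:greedy}(ii) to $Y_1$ with $X=A$, to $Y_2$ with $X=B$, and to each
$Y_c$ with $X=V$. By~\eqref{eq:min} and the definition of $\delta$, this gives
\[
\alpha\le\frac{g_1\abs{A}}{m},\qquad
\beta\le\frac{g_2\abs{B}}{m},\qquad
\delta\le\frac{gn}{m}.
\]
Together with Lemma~\ref{lm:greedy}(i), the first two inequalities yield
\[
T\ge3m+\Bigl(2-\frac{\abs{A}}{m}\Bigr)g_1
      +\Bigl(2-\frac{\abs{B}}{m}\Bigr)g_2+2g_3.
\]
The coefficients of $g_1$, $g_2$ and $g_3$ are non-negative by
Observation~\ref{obs:sizes}, and their sum is $6-n/m$. Therefore
\begin{equation}\label{eq:lower}
T\ge n+1+\Bigl(6-\frac{n}{m}\Bigr)g.
\end{equation}
Since $n/m<3$, this shows that $T>n$. Suppose now that $\delta>0$. Then
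$\delta\le gn/m$ implies that $g>0$ and $\delta<3g$. As $\delta$ and $g$ are
integers, $3g\ge\delta+1$. So~\eqref{eq:lower} gives $T>n+1+3g\ge n+\delta+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lm:upper} and~\ref{lm:lower} contradict each other both when
$\delta=0$ and when $\delta>0$. Hence no counterexample exists.
\end{proof}

\section{Concluding remarks}
The proof finds the dominating set. The assumption that the coloring is a
counterexample was needed for only four sets: the vertex $v$ with one of its
$1$-neighbors, and the sets $\{v,y\}$, $\{v,x\}$ and $\{x,y\}$, extended by two
greedy choices in the colors $1$, $2$ and $3$, respectively. In any coloring, one
of these sets therefore satisfies the conclusion of Theorem~\ref{thm:main}, and it
can be computed in time $O(n^2)$.

The argument does not recover the three-vertex theorem of Baber and
Talbot~\cite{BaTa14}. With one greedy step instead of two, the coefficients of
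$g_1$ and $g_2$ in the proof of Lemma~\ref{lm:lower} become $1-\abs{A}/m$ and
$1-\abs{B}/m$, which may be negative. It would be interesting to know whether a
better choice of the initial pairs leads to a proof of that theorem by hand.

\end{document}
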